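\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\M}{\mathsf{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathscr{L}^1}
\newcommand{\UN}{\mathscr{U}_N}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\TMCP}{\mathsf{TMCP}}
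\newcommand{\TCD}{\mathsf{TCD}}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\TC}{\mathrm{TC}^+(\Sigma)}
\newcommand{\BOX}{{\boxdot}}
\newcommand{\mres}{\mathbin{\llcorner}}
\newcommand{\fin}{\hfill{\footnotesize$\blacksquare$}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\RCR}{RCR}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title[Exact d'Alembertian on branching spacetimes]{Exact d'Alembertian for Lorentz distance functions on branching spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braun proved an exact formula for the d'Alembertian of the Lorentz distance function from an achronal set on timelike essentially nonbranching metric measure spacetimes with the timelike measure contraction property. We prove this formula without any nonbranching hypothesis. The d'Alembertian we construct is always a generalized signed Radon measure, its singular part is concentrated on the timelike cut locus, and its density obeys upper and lower comparison estimates. The disintegration into disjoint rays is replaced by a superposition of inextendible rays which may overlap. Under the entropic timelike curvature-dimension condition with constant curvature bound, these rays carry $\CD(K,N)$ densities. As applications, we obtain Bochner, Bonnet--Myers, Hawking-type, and Heintze--Karcher-type inequalities on branching spacetimes, and the exact formula on Lipschitz spacetimes.
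\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Objective}
Let $l_\Sigma$ be the Lorentz distance function from an achronal subset $\Sigma$ of a metric measure spacetime. The main theorem of Braun \cite{Br} expresses its distributional d'Alembertian through the densities of the reference measure along the rays of $l_\Sigma$, see \cite[Thm.~1.1, \S5.5]{Br}. Besides the timelike measure contraction property, it has two hypotheses. The spacetime must be timelike essentially nonbranching, and for the resulting functional to be a measure, $l_\Sigma$ must be topologically locally anti-Lipschitz. We remove both. The main difficulty is the first, since without it the rays need not partition any set of positive measure.

\subsection{Motivation}

\subsubsection{Positive signature}
Gigli \cite{Gi} proved Laplace comparison for distributional Laplacians on metric measure spaces. Cavalletti--Mondino \cite{CM-Lapl} found exact formulas and lower bounds by disintegrating the reference measure along rays. Their argument requires essential nonbranching.

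\subsubsection{Lorentzian signature}
Beran et al.~\cite{Octet} introduced the distributional $p$-d'Alembertian. They proved an upper bound for the distance from a point, which yields existence by an abstract representation theorem, but no formula and no lower bound. The formulas of \cite{Br} rest on the localization theorems of Cavalletti--Mondino \cite{CM,CM-iso} and Braun--McCann \cite{BM}. These assume a form of nonbranching, as does the recent localization of Akdemir \cite{Ak}.

This is a restriction in practice. Braun--S\'alamo Candal \cite{BS} showed that Lipschitz spacetimes with distributional timelike Ricci bounds have the timelike measure contraction property. They obtain exact formulas only conditionally on nonbranching, which is conjectural in that regularity. Moreover, the curvature conditions do not exclude branching.

\begin{example}[Branching everywhere]
On $\R^2$ with the Lebesgue measure, let the time separation of a displacement $(t,x)$ with $t\geq|x|$ be $\min\{t/2,\sqrt{t^2-x^2}\}$. Homotheties show that $\TMCP^e(0,2)$ holds. For $\Sigma=\{t=0\}$ we have $l_\Sigma=t/2$, and every graph over the $t$-axis with slope at most $\sqrt3/2$ is a ray. Every point is a branching point, so the transport set used in \cite{Br} is empty.\fin
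\end{example}

\subsection{Contributions}
Throughout, $(\M,l,\m)$ is a metric measure spacetime as in \cite[\S2.4]{Br}, $N\in(1,\infty)$, and $\Sigma$ is a nonempty, achronal, future timelike complete Borel set. We abbreviate
\[
U:=I^+(\Sigma),\qquad u:=l_\Sigma=\sup_{o\in\Sigma}l_+(o,\cdot).
\]
A \emph{ray} is a continuous curve $\gamma\colon(0,b)\to U$, where $b\in(0,\infty]$, such that $u(\gamma(t))=t$ and $l(\gamma(s),\gamma(t))=t-s$ for $s<t$. It either leaves every compact set as $t\to b$ or has an endpoint $\gamma(b)\in U$. The \emph{remaining length} at $x\in U$ and the \emph{future timelike cut locus} are
\[
r(x):=\sup\{l(x,y): y\in U,\ u(y)-u(x)=l(x,y)\},\qquad \TC:=\{r=0\}.
\]

\subsubsection{Exact representation formula}
The curvature conditions are recalled in \S\ref{S:curv} and the differential calculus in \S\ref{S:formula}.

\begin{theorem}[Exact d'Alembertian]\label{T:main}
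Assume $\TMCP^e(k,N)$ for a lower semicontinuous function $k$, or its R\'enyi variant $\TMCP(K,N)$ for a constant $K$. Then there are a locally $\m$-integrable function $\Box u$ on $U$, a probability space $(Q,\q)$, and a measurable family of rays $\gamma_\alpha\colon(0,b_\alpha)\to U$ and positive, locally Lipschitz functions $h_\alpha$ on $(0,b_\alpha)$ with the following properties.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item \textnormal{\textbf{Superposition.}} With $\m_\alpha:=(\gamma_\alpha)_\sharp(h_\alpha\Leb)$, we have $\m\mres U=\int_Q\m_\alpha\dd\q(\alpha)$.
\item \textnormal{\textbf{Inextendibility and consistency.}} For $\q$-a.e.~$\alpha$, the endpoint of $\gamma_\alpha$ lies in $\TC$ if it exists, and $(\log h_\alpha)'=\Box u\circ\gamma_\alpha$ $\Leb$-a.e.
\item \textnormal{\textbf{Measure.}} The assignment
\begin{equation}\label{E:formula}
\BOX u:=\int_Q(\log h_\alpha)'\,\m_\alpha\dd\q(\alpha)-\int_Qh_\alpha(b_\alpha)\,\delta_{\gamma_\alpha(b_\alpha)}\dd\q(\alpha),
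\end{equation}
where rays without endpoint do not contribute to the last term, is a difference of two Radon measures on $U$. Its absolutely continuous part is $\Box u\,\m$. Its singular part is the last term, which is concentrated on the $\m$-negligible set $\TC$.
\item \textnormal{\textbf{Integration by parts.}} For every nonzero $p<1$ and every bounded finite perturbation $f$ of $u$ with compact support in $U$,
\begin{equation}\label{E:ibp}
\int_U\rmd^+f(\nabla u)\,|\rmd u|^{p-2}\dd\m\leq-\int_U\RCR f\dd\BOX u.
\end{equation}
Thus $\BOX u$ is a $p$-d'Alembertian of $u$ in the sense of \cite{Octet,Br}. If $f$ is also symmetric and continuous, the right-hand side is at most $\int_U\rmd^-f(\nabla u)\,|\rmd u|^{p-2}\dd\m$.
\end{enumerate}
\end{theorem}

Different rays may meet, merge, and separate. By (ii), their logarithmic derivatives nevertheless are restrictions of a single function on $U$. Under infinitesimally strict concavity \cite[\S A.2]{Br}, the two bounds in (iv) coincide. In the essentially nonbranching case, \eqref{E:formula} is the formula of \cite{Br}, see Remark \ref{R:ext}.

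\subsubsection{Comparison estimates}
Let $\sin_\kappa$ solve $y''+\kappa y=0$ with $y(0)=0$ and $y'(0)=1$. Set $\cos_\kappa:=\sin_\kappa'$, $\cot_\kappa:=\cos_\kappa/\sin_\kappa$, and
\[
\vartheta_K(t):=(N-1)\cot_{K/(N-1)}(t),\qquad\vartheta^e_K(t):=N\cot_{K/N}(t)-\frac1t.
\]
Values at $t=\infty$ are understood as limits. For $K=0$, both functions equal $(N-1)/t$.

\begin{theorem}[D'Alembert comparison]\label{T:comp}
Assume $\TMCP(K,N)$ and set $\vartheta:=\vartheta_K$, or assume $\TMCP^e(K,N)$ and set $\vartheta:=\vartheta^e_K$, where $K\in\R$. Then in Theorem \ref{T:main} we can arrange
\[
-\vartheta\circ r\leq\Box u\leq\vartheta\circ u\quad\m\mres U\text{-a.e.}
\]
In particular, $\BOX u\leq(\vartheta\circ u)\,\m$. If $\vartheta=\vartheta_K$, then $\q$-a.e.~$h_\alpha$ is an $\MCP(K,N)$ density.
\end{theorem}

The lower bound involves the longest continuation of any ray through the given point, not only the one we select. For $K\neq0$, the function $\vartheta^e_K$ cannot be replaced by $\vartheta_K$ under $\TMCP^e(K,N)$, even without branching, see Remark \ref{R:const}.

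\subsubsection{Localization of the curvature-dimension condition}

\begin{theorem}[CD densities]\label{T:cd}
Assume $\TCD^e_\beta(K,N)$, where $K\in\R$ and $\beta<1$ is nonzero. Then in Theorem \ref{T:main} we can arrange that $\q$-a.e.~$h_\alpha$ is a $\CD(K,N)$ density, that is,
\begin{equation}\label{E:cd}
\big(h_\alpha^{1/(N-1)}\big)''+\frac K{N-1}\,h_\alpha^{1/(N-1)}\leq0
\end{equation}
distributionally on $(0,b_\alpha)$. In particular, $-\vartheta_K(b_\alpha-t)\leq\Box u(\gamma_\alpha(t))\leq\vartheta_K(t)$ for a.e.~$t$.
\end{theorem}

Two questions are left open. For nonconstant $k$ we prove the full formula, but we do not show that $h_\alpha$ is an $\MCP(k\circ\gamma_\alpha,N)$ density. Also, we do not treat the general $1$-steep functions of \cite[\S5.4]{Br}.

\subsubsection{Strategy}
We couple $\m$ with itself along ray segments of a small length $\delta$, prescribing the future marginal and making the past marginal as uniform as possible. Every point then receives mass only from its least loaded predecessors. This one property yields both comparison estimates at once, and it confines the midpoints provided by the TCD condition to a prescribed set. We iterate the coupling, let $\delta\to0$, and exhaust $U$.

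Such balanced couplings are continuous versions of Fujishige's lexicographically optimal bases \cite{Fu} and of the balanced loads studied by Hajek \cite{Ha}, who also considered exhaustions. Selecting transports by minimizing a functional of their densities goes back, for branching CD spaces, to Rajala \cite{Ra}; see Braun \cite{Br-good} for spacetimes. The approximation by finitely many points in Lemma \ref{L:shift} follows Bianchini--Cavalletti \cite{BC} and Cavalletti--Huesmann \cite{CH}. The passage from $N$ to $N-1$ in Lemma \ref{L:bm} adapts an idea of Cavalletti--Sturm \cite{CS}. The integration by parts in \S\ref{S:formula} follows \cite{CM-Lapl,Br}.

\subsection{Applications}
Theorem \ref{T:cd} yields a Bochner inequality, the sharp Bonnet--Myers bound, and Hawking-type and Heintze--Karcher-type estimates on all $\TCD^e_\beta(K,N)$ spaces. On Lipschitz spacetimes, Theorem \ref{T:main} makes the exact formula of \cite{BS} unconditional.

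\subsection{Organization}
In \S\ref{S:pre} we fix the framework and prove a compactness lemma. Balanced plans are studied in \S\ref{S:plans}, and the limits are taken in \S\ref{S:loc}. The proof of Theorem \ref{T:main} is completed in \S\ref{S:formula}. The applications are in \S\ref{S:app}.

\section{Prerequisites}\label{S:pre}

\subsection{Metric measure spacetimes}
We use the following properties from \cite[\S2.4]{Br} and \cite{BM}. The space $\M$ is locally compact and Polish, with metric $\mathsf d$. The function $l\colon\M^2\to[0,\infty)\cup\{-\infty\}$ obeys the reverse triangle inequality, and $l_+$ is continuous. The order $\leq$, given by $l\geq0$, is closed, and $J(C,C')$ is compact for compact $C$ and $C'$. Every point has nonempty chronological future and past. Chronologically related points are joined by a continuous $l$-geodesic. The $l$-geodesics with endpoints in a compact set and length at least $\eps>0$ form a compact set under uniform convergence. The Radon measure $\m$ has full support and vanishes on achronal sets.

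\subsection{Curvature conditions}\label{S:curv}
Set $\UN(\mu):=\exp(-\Ent_\m(\mu)/N)$. If a probability measure $\mu$ is concentrated on a compact set $Z$, then $\UN(\mu)^N\leq\m[Z]$. If $\mu\leq a\,\m$, then $\UN(\mu)^N\geq1/a$. Set $\sigma^{(s)}_\kappa(\theta):=\sin_\kappa(s\theta)/\sin_\kappa(\theta)$ if $\kappa\theta^2<\pi^2$, and $\sigma^{(s)}_\kappa(\theta):=\infty$ otherwise.

With $\Phi(t):=t^\beta/\beta$, the Lorentz--Wasserstein distance is defined by $\Phi(\ell_\beta(\mu_0,\mu_1))=\sup\int\Phi\circ l\dd\pi$ over causal couplings $\pi$. Let $(\mu_s)$ be an $\ell_\beta$-geodesic with compactly supported endpoints. Glue optimal couplings of $(\mu_0,\mu_s)$ and $(\mu_s,\mu_1)$ to a law of triples $(x,y,z)$. The reverse triangle inequality and the strict concavity of $\Phi$ show that the law of $(x,z)$ is optimal and that almost surely
\begin{equation}\label{E:mid}
l(x,y)=s\,l(x,z),\qquad l(y,z)=(1-s)\,l(x,z).
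\end{equation}

The condition $\TMCP^e(k,N)$ is defined in \cite[\S4.2]{Br}, after \cite{CM,BM}. We only need the following consequence and its time-reversal; both come from the monotonicity of distortion coefficients in the potential. Let $\mu$ have finite entropy and compact support in $I^+(o)$. Let $\kappa$ be a bounded Borel function such that $\kappa(y)\leq k$ on $J(o,y)$ for every $y\in\spt\mu$. Then there is an $\ell_{1/2}$-geodesic $(\mu_s)$ from $\delta_o$ to $\mu$ with
\begin{equation}\label{E:tmcp}
\UN(\mu_s)\geq\sigma^{(s)}_{\bar\kappa/N}(1)\,\UN(\mu),\qquad\bar\kappa:=\int\kappa\,l(o,\cdot)^2\dd\mu.
\end{equation}
The R\'enyi variant $\TMCP(K,N)$ of \cite{Br-Renyi}, assumed in both time directions, asks instead for
\begin{equation}\label{E:renyi}
\int\rho_s^{1-1/N}\dd\m\geq\int\big[s\,\sigma^{(s)}_{K/(N-1)}(l(o,\cdot))^{N-1}\big]^{1/N}\rho_1^{1-1/N}\dd\m,
\end{equation}
where $\rho_s$ is the density of the absolutely continuous part of $\mu_s$.

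The condition $\TCD^e_\beta(K,N)$ requires the following. Let $\mu_0$ and $\mu_1$ have compact support and finite entropy, and admit an $\ell_\beta$-optimal coupling concentrated on $\{l>0\}$. Then there are an $\ell_\beta$-geodesic $(\mu_s)$ joining them and an optimal coupling $\pi$ with
\begin{equation}\label{E:tcd}
\UN(\mu_s)\geq\sigma^{(1-s)}_{K/N}(\theta)\,\UN(\mu_0)+\sigma^{(s)}_{K/N}(\theta)\,\UN(\mu_1),\qquad\theta:=\|l\|_{L^2(\pi)}.
\end{equation}
It implies $\TMCP^e(K,N)$, see \cite[Prop.~A.3]{BM}.

We set $j_K(t):=\sin_{K/(N-1)}(t)^{N-1}$ and $j^e_K(t):=\sin_{K/N}(t)^N/t$. Their logarithmic derivatives are $\vartheta_K$ and $\vartheta^e_K$. If $K>0$, then \eqref{E:renyi} or \eqref{E:tmcp} forces $l$ to be at most the first zero of $j_K$ or $j_K^e$, respectively, because $\m$ has full support. The inequality is strict since chronological futures are nonempty. Hence these functions are only evaluated where they are positive.

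\subsection{Fans}\label{S:fans}
Future timelike completeness means that $\Sigma\cap J^-(y)$ is relatively compact in $\Sigma$ for every $y\in U$. Hence $\Sigma_C:=\Sigma\cap J^-(C)$ is compact for every compact $C\subset U$. The supremum defining $u$ is attained, $u$ is continuous on $U$, and $u(y)\geq u(x)+l(x,y)$ on $U\cup\Sigma$, see \cite[\S2.5]{Br}. Define a partial order on $U\cup\Sigma$ by
\[
x\preceq y\quad:\Longleftrightarrow\quad x=y\ \text{ or }\ u(y)-u(x)=l(x,y)>0.
\]
By concatenation, every finite chain in $U$ lies on an $l$-geodesic which starts in $\Sigma$ and realizes $u$.

The \emph{fan} of a compact set $C\subset U$ with nonempty interior is $P:=\{x:x\preceq y\text{ for some }y\in C\}$. It is the union of the $l$-geodesics from $\Sigma_C$ to $C$ which realize $u$, and these form a compact family. Therefore $P$ is compact, $u$ is continuous on $P$, and there is a modulus of continuity $\omega$ with
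\begin{equation}\label{E:mod}
\mathsf d(x,y)\leq\omega(u(y)-u(x))\quad\text{for }x\preceq y\text{ in }P.
\end{equation}
It follows that $\preceq$ is closed in $P^2$. It also follows that a ray which does not leave every compact set has an endpoint. Put
\[
r_P(x):=\max\{u(y)-u(x):x\preceq y\in P\}.
\]
This function is upper semicontinuous on $P$ and nonincreasing along $\preceq$. At interior points of $P$, it vanishes if and only if $r$ does.

We fix compact sets $C_n\subset U$ whose nonempty interiors $U_n$ cover $U$ and satisfy $C_n\subset U_{n+1}$. Their fans are denoted by $P_n$. Note that $r_{P_n}\uparrow r$.

To treat all cases together, we fix a profile $j$ and an offset $V$ as follows.
\begin{itemize}
\item \textbf{Constant case.} Under $\TMCP(K,N)$ or $\TMCP^e(K,N)$, let $j:=j_K$ or $j:=j^e_K$, respectively, and $V:=0$. For every fan $P$, put $j_P:=j$.
\item \textbf{Variable case.} Under $\TMCP^e(k,N)$, let $j(t):=t^{N-1}$. Let $V\geq0$ be a continuous function on $I^-(U)$ with $3V(y)\geq u(y)\sup_{J(\Sigma,y)}k_-$ for $y\in U$. It exists because the right-hand side is bounded on $U\cap I^-(y')$ for every $y'\in U$. Note that $I^-(U)$ contains every fan $P$. Put $j_P:=j^e_{K_P}$, where $K_P\leq0$ is a lower bound for $k$ on $J(P,P)$.
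\end{itemize}
In both cases, set $\vartheta:=(\log j)'$, $\vartheta_P:=(\log j_P)'$, and $\Lambda:=V+\vartheta\circ u$.

\subsection{Needles}

\begin{definition}[Needle]
Let $L$ be a continuous function on $U$. An \emph{$L$-needle} is a measure $\n=\gamma_\sharp(h\Leb)$, where $\gamma\colon(0,b)\to U$ is a ray and $h>0$ has locally bounded variation with $\mathrm Dh\leq(L\circ\gamma)\,h\,\Leb$. Its \emph{divergence} is
\[
\partial\n:=\gamma_\sharp\mathrm Dh-h(b)\,\delta_{\gamma(b)}.
\]
Here $h(b):=h(b-)$, and the last term is dropped if $\gamma$ has no endpoint.
\end{definition}

The measure $\n$ determines $b$, $\gamma$, and the right-continuous version of $h$ in a Borel way. We extend $h$ by zero on $[b,\infty)$. For a positive continuous function $\varphi$ on $U$, let $\NN(L,\varphi)$ consist of the zero measure and all $L$-needles with $\int\varphi\dd\n\leq1$. It carries the vague topology, in duality with $C_c(U)$.

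\begin{lemma}[Compactness]\label{L:cpt}
The space $\NN(L,\varphi)$ is compact and metrizable. The map $\n\mapsto\partial\n$ is vaguely continuous on it, and $\sup_\n|\partial\n|[C]<\infty$ for every compact $C\subset U$. If $\n_i\to\n\neq0$, then $\liminf b_i\geq b$, and $h_i\to h$ in $L^1_{\mathrm{loc}}(0,b)$ with locally uniformly bounded variation.
\end{lemma}

\begin{proof}
Let $(\n_i)$ be a sequence of needles in $\NN(L,\varphi)$ and let $P$ be a fan. Put $b_i^P:=\sup\{t:\gamma_i(t)\in P\}$, with $\sup\emptyset:=0$, and $h_i^P:=h_i\,1_{(0,b_i^P)}$. The ray $\gamma_i$ lies in $P$ up to time $b_i^P$. On $P\cap\{u\geq\eps\}$ we have $L\leq c$ and $\varphi\geq1/c$ for some $c$. Hence $\rme^{-ct}h_i^P$ is nonincreasing on $[\eps,\infty)$ with bounded integral. So $h_i^P$ is bounded, with bounded variation, on $[2\eps,\infty)$, uniformly in $i$. A possible atom of $\partial\n_i$ at $\gamma_i(b_i^P)$ has size at most $h_i^P(b_i^P-)$. This proves the bound on $|\partial\n|$.

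By Helly's theorem, \eqref{E:mod}, and a diagonal argument, we pass to a subsequence such that for every $P=P_n$ the following hold: $b_i^P\to b^P$, $h_i^P\to h^P$ in $L^1_{\mathrm{loc}}(0,\infty)$, and, if $b^P>0$, the stopped rays $\gamma_i(\cdot\wedge b_i^P)$ converge uniformly. The limits for different $n$ agree on their common interval. They define a ray $\gamma$ and a function $h\geq0$ on $(0,\bar b)$, where $\bar b:=\sup_nb^{P_n}$, with $\mathrm Dh\leq(L\circ\gamma)h\Leb$. By this inequality, $h$ is positive on a possibly empty interval $(0,b)$ and vanishes afterwards. Let $\n$ be the resulting element of $\NN(L,\varphi)$.

Let $f\in C_c(U_n)$ and $P=P_n$. If $0<b_i^P<b_i$, then $f(\gamma_i(b_i^P))=0$. Therefore
\[
\int f\dd\n_i=\int f(\gamma_i(t\wedge b_i^P))\,h_i^P(t)\dd t,\qquad\int f\dd\partial\n_i=\int f(\gamma_i(t\wedge b_i^P))\dd\mathrm Dh_i^P(t).
\]
Both converge to the same expressions in $\gamma$, $b^P$, and $h^P$. If $b^P<\bar b$, then $\gamma$ avoids $U_n$ from time $b^P$ on. So whether or not $b^P=\bar b$, the limits are $\int f\dd\n$ and $\int f\dd\partial\n$. All claims follow, since every subsequence has a further subsequence of this kind.
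\end{proof}

\subsection{Marginal problems}
Let $\mu$ and $\nu$ be nonzero finite Borel measures on compact metric spaces $X$ and $Y$. We use two classical facts.
\begin{itemize}
\item \textbf{Strassen's theorem} \cite[Thm.~11]{St}. Let $\Gamma\subset X\times Y$ be closed, and assume $\nu[B]\leq\mu[\{x:(x,y)\in\Gamma\text{ for some }y\in B\}]$ for every compact $B\subset Y$. Then some measure on $\Gamma$ has second marginal $\nu$ and first marginal at most $\mu$. (To equalize the masses, add to $Y$ a point related to all of $X$.)
\item \textbf{Kellerer's theorem} \cite{Ke}, see also \cite[Prop.~2.1]{BGMS}. If a Borel set is negligible for every coupling of the normalizations of $\mu$ and $\nu$, then it is contained in $(E\times Y)\cup(X\times E')$ for some sets with $\mu[E]=\nu[E']=0$.
\end{itemize}

\section{Balanced plans}\label{S:plans}

\subsection{Contraction and translation}
For a compact set $A\subset I^+(o)$ and $s\in(0,1)$, let $Z_s(o,A)$ be the compact set of all $x$ with $l(o,x)=s\,l(o,y)$ and $l(x,y)=(1-s)\,l(o,y)$ for some $y\in A$.

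\begin{lemma}[Contraction]\label{L:contr}
For $o\in\Sigma$,
\begin{equation}\label{E:contr}
\m[Z_s(o,A)]\geq s\,\min_\theta\frac{j(s\theta)}{j(\theta)}\int_A\rme^{-(1-s)\,l(o,\cdot)V}\dd\m,
\end{equation}
where $\theta$ ranges over the convex hull of $l(o,A)$. The time-reversal of \eqref{E:contr} holds with $(j_P,0)$ in place of $(j,V)$ whenever $o$ and $A$ lie in a fan $P$.
\end{lemma}

\begin{proof}
Assume $\m[A]>0$. By \eqref{E:mid}, the measure $\mu_s$ in \eqref{E:tmcp} or \eqref{E:renyi} is concentrated on $Z_s(o,A)$. In the constant case, take the uniform distribution on $A$ for $\mu$ and apply Jensen's inequality. This also proves the last claim.

In the variable case, let $F:=(1-s)\,l(o,\cdot)V$, $c:=\int_A\rme^{-F}\dd\m$, and $\mu:=c^{-1}\rme^{-F}\m\mres A$. Then $\UN(\mu)^N=c\exp\int F\dd\mu$. We may take $\kappa:=-3V/l(o,\cdot)$ in \eqref{E:tmcp}. Since $\coth a-1/a\leq a/3$, we have $\sinh(sa)/\sinh a\geq s\,\rme^{-(1-s^2)a^2/6}$ for $a>0$. Hence
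\[
\sigma^{(s)}_{\bar\kappa/N}(1)^N\geq s^N\rme^{(1-s)\bar\kappa/3}=s^N\exp\Big[-\int F\dd\mu\Big],
\]
and $\m[Z_s(o,A)]\geq s^Nc$ follows.
\end{proof}

\begin{lemma}[Translation]\label{L:shift}
Let $T\subset\M$ be compact, $v:=\max_{o\in T}l_+(o,\cdot)$, $\delta>0$, and let $A\subset\{v>\delta\}$ be compact. Assume \eqref{E:contr} for all $o\in T$ and all compact subsets of $A\cap I^+(o)$. Then the compact set
\[
A^\delta:=\{x:v(y)-v(x)=l(x,y)=\delta\text{ for some }y\in A\}
\]
satisfies $\m[A^\delta]\geq\int_A\rme^{-\delta V}j(v-\delta)/j(v)\dd\m$.
\end{lemma}

\begin{proof}
For a compact set $B\subset A$, let $B_s$ be the set of all $x$ with $v(x)=s\,v(y)$ and $l(x,y)=(1-s)\,v(y)$ for some $y\in B$. We first claim
\begin{equation}\label{E:contr2}
\m[B_s]\geq s\,\min_\theta\frac{j(s\theta)}{j(\theta)}\int_B\rme^{-(1-s)vV}\dd\m,
\end{equation}
where $\theta$ ranges over the convex hull of $v(B)$. Let $(o_i)$ be dense in $T$. The functions $v_n:=\max_{i\leq n}l_+(o_i,\cdot)$ converge to $v$ uniformly on $B$. Split $\{v_n>0\}$ into Borel sets $O_i$ according to the least index $i$ attaining the maximum. If $y\in O_i$ and $x\in Z_s(o_i,\{y\})$, then for every $i'\leq n$,
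\[
l(o_{i'},x)\leq l(o_{i'},y)-l(x,y)\leq l(o_i,y)-l(x,y)=l(o_i,x),
\]
and the second inequality is strict for $i'<i$. Hence $x\in O_i$. Thus compact subsets of $B\cap O_i$ have disjoint contractions for different $i$, and we may add up \eqref{E:contr}. As $n\to\infty$, these contractions stay in $J(T,B)$ and accumulate only on $B_s$. Inner and outer regularity of $\m$ give \eqref{E:contr2}.

Now let $\eta>0$ be small. For $t$ near $v(A)$, put $s(t):=1-\delta/t$ and $B(t):=A\cap\{t\leq v\leq t+\eta/s(t)\}$. Then $B(t)_{s(t)}$ lies in $Z_\eta\cap\{t-\delta\leq v\leq t-\delta+\eta\}$, where $Z_\eta$ is the union of the sets $A^{\delta'}$ over $\delta\leq\delta'\leq\delta+c\eta$, for a constant $c$. Apply \eqref{E:contr2} to $B(t)$ and integrate in $t$. A point $y\in A$ belongs to $B(t)$ for a set of $t$ of measure $(1+o(1))\,\eta/s(v(y))$, which cancels the factor $s$. We obtain
\[
\eta\,\m[Z_\eta]\geq(1-o(1))\,\eta\int_A\rme^{-\delta V}\frac{j(v-\delta)}{j(v)}\dd\m.
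\]
The compact sets $Z_\eta$ decrease to $A^\delta$ as $\eta\to0$.
\end{proof}

\subsection{Construction}
Fix a fan $P$ and a small $\delta>0$. Set $X:=P\cap\{u\geq\delta\}$, $Y:=P\cap\{u\geq2\delta\}$, and
\[
\Gamma:=\{(x,y)\in X\times Y:x\preceq y,\ u(y)=u(x)+\delta\}.
\]
A \emph{plan} is a measure on the compact set $\Gamma$ with second marginal $\m\mres Y$ and absolutely continuous first marginal. If the latter is $(1+\delta D)\,\m\mres X$, we call $D$ its \emph{rate}.

Lemma \ref{L:shift} with $T=\Sigma_Y$ verifies the hypothesis of Strassen's theorem for $\mu=\m\mres X$ and $\nu=\rho\,\m\mres Y$, where $\rho:=\rme^{-\delta V}j(u-\delta)/j(u)$. Dividing the resulting measure by $\rho(y)$ gives a plan. By \eqref{E:mod}, $V(y)\leq V(x)+\eps_\delta$ on $\Gamma$ with $\eps_\delta\to0$. So the rate $D^0$ of this plan obeys
\begin{equation}\label{E:first}
D^0\leq V+\theta_\delta\circ u,\qquad\theta_\delta(t):=\max_{0\leq a\leq\max_PV}\Big[\frac1\delta\Big(\rme^{\delta(a+\eps_\delta)}\frac{j(t+\delta)}{j(t)}-1\Big)-a\Big].
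\end{equation}
The functions $\theta_\delta$ are continuous and converge to $\vartheta$ locally uniformly on $(0,\max_Pu]$. They satisfy $\theta_\delta(t)\leq c/t$ for $t\geq\delta$, with $c$ independent of $\delta$.

By compactness and lower semicontinuity, there is a plan $\pi$ whose rate $D_\delta$ minimizes $\int_X(D-V)^2\dd\m$. We call it \emph{balanced}, and set
\[
w:=1+\delta D_\delta,\qquad g:=D_\delta-V.
\]
Let $g^*(y)$ be the conditional expectation of $g(x)$ given $y$ under $\pi$. We fix Borel versions of these functions.

\begin{lemma}[Least loaded predecessors]\label{L:bal}
We have $g^*(y)=g(x)$ for $\pi$-a.e.~$(x,y)$. There is an $\m$-negligible Borel set $E$ such that $g^*(y)\leq g(x)$ for all $(x,y)\in\Gamma$ with $x,y\notin E$.
\end{lemma}

\begin{proof}
Let $\pi'$ be a measure on $\Gamma$ whose first marginal has a density in $L^2(\m)$ and whose second marginal is $\chi\,\m$ with $\chi\leq1$. Then $\pi+\eps(\pi'-\chi(y)\pi)$ is a plan for $\eps\in(0,1)$. The first variation gives
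\[
\int g(x)\dd\pi'\geq\int\chi(y)\,g(x)\dd\pi=\int g^*(y)\dd\pi'.
\]
This also applies to the restriction of $\pi'$ to $S:=\{(x,y)\in\Gamma:g(x)<g^*(y)\}$, so $\pi'[S]=0$. Taking $\pi'=\pi$ proves the first claim, because $g(x)$ and $g^*(y)$ have the same $\pi$-integral. Taking multiples of couplings restricted to $\Gamma$, the second claim follows from Kellerer's theorem.
\end{proof}

\begin{corollary}[Sublevel sets]\label{C:sub}
For the rate $D$ of any plan, every $\lambda\in\R$, and every bounded Borel function $\psi\geq0$,
\[
\int_{\{g<\lambda\}}\psi(u)\,D\dd\m\leq\int_{\{g<\lambda\}}\psi(u)\,D_\delta\dd\m.
\]
The reverse inequality holds on $\{g\geq\lambda\}$.
\end{corollary}

\begin{proof}
By Lemma \ref{L:bal}, $\int_{\{g<\lambda\}}\psi(u)(1+\delta D)\dd\m\leq\int_{\{g^*<\lambda\}}\psi(u-\delta)\dd\m$, with equality for $D=D_\delta$. The integral of $\psi(u)(1+\delta D)$ over $X$ is the same for all plans.
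\end{proof}

\subsection{Bounds and monotonicity}

\begin{lemma}[Two-sided bounds]\label{L:bounds}
We have $g\leq\theta_\delta\circ u$ a.e.~on $X$. For every $\tau>0$, a.e.~on $X\cap\{u+\delta<\tau\leq u+r_P\}$ we have
\begin{equation}\label{E:lower}
g\geq\frac{\rho_\tau(u)-1}\delta-\max_PV,\qquad\rho_\tau(t):=\frac{j_P(\tau-t-\delta)}{j_P(\tau-t)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $I$ be an interval and $\lambda>\sup_I\theta_\delta$. On $\{g\geq\lambda\}\cap u^{-1}(I)$ we have $D_\delta>D^0$ by \eqref{E:first}. By Corollary \ref{C:sub}, this set is negligible. Using countably many short intervals gives the first claim.

For the second, let $\lambda+\max_PV\leq\inf_I(\rho_\tau-1)/\delta$ and
\[
F:=\{x\in X\setminus E:u(x)\in I,\ u(x)+\delta<\tau\leq u(x)+r_P(x),\ g(x)<\lambda\}.
\]
Every $x\in F$ precedes a point of $T:=P\cap\{u=\tau\}$, so $\max_{z\in T}l(x,z)=\tau-u(x)$. Given a compact set $A\subset F$, the time-reversal of Lemma \ref{L:shift} yields a set $Z\subset Y$ with $\m[Z]\geq\int_A\rho_\tau(u)\dd\m$. Each $y\in Z$ precedes a point of $T$ and satisfies $(x,y)\in\Gamma$ for some $x\in A$. Hence $g^*<\lambda$ a.e.~on $Z$. For $\pi$-a.e.~$(x',y)$ with $y\in Z$, we thus have $g(x')<\lambda$. Also $u(x')=u(x)$, and $x'$ precedes a point of $T$. So $x'\in F$, and $\m[Z]\leq\int_Fw\dd\m$. Exhausting $F$ by compact sets gives $\int_F\rho_\tau(u)\dd\m\leq\int_Fw\dd\m$. But $w<\rho_\tau(u)$ on $F$, so $\m[F]=0$. We conclude as before.
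\end{proof}

\begin{lemma}[Monotonicity]\label{L:mono}
Let $P\subset P'$ be fans, and mark the objects belonging to $P'$ with a prime. Then $D_\delta\leq D'_\delta$ a.e.~on $X$.
\end{lemma}

\begin{proof}
For rational $\lambda$, let $A:=X\cap\{g'\leq\lambda<g\}$ and $B:=Y\cap\{g'^*\leq\lambda<g^*\}$. By Lemma \ref{L:bal}, $\pi$-a.e.~pair which starts in $A$ ends in $B$. Since $P$ contains all predecessors of its points, $\pi'$-a.e.~pair which ends in $B$ starts in $A$. Thus $\int_Aw\dd\m\leq\m[B]\leq\int_Aw'\dd\m$. As $w'<w$ on $A$, this forces $\m[A]=0$.
\end{proof}

\section{Localization}\label{S:loc}

\subsection{Localization on a fan}
Recall that $P\setminus U\subset\Sigma$ is $\m$-negligible.

\begin{proposition}[Needles in a fan]\label{P:fan}
Let $P$ be a fan. Every sequence $\delta\to0$ has a subsequence along which $D_\delta\,\m\mres X$ converges vaguely in $U$ to a limit $D_P\,\m\mres P-\nu_P$ with the following properties.
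\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The Radon measure $\nu_P\geq0$ is concentrated on the $\m$-negligible set $\{r_P=0\}$.
\item We have $-\vartheta_P\circ r_P-\max_PV\leq D_P\leq\Lambda$ a.e.~on $P$.
\item There is a probability measure $\q_P$ on $\Lambda$-needles in $P$ with $\int\n\dd\q_P=\m\mres P$ and $\int\partial\n\dd\q_P=D_P\,\m\mres P-\nu_P$. For $\q_P$-a.e.~$\n$, the density $h$ is locally absolutely continuous on $(0,b)$ with $h'=(D_P\circ\gamma)\,h$.
\end{enumerate}
\end{proposition}

\begin{proof}
Throughout, $\psi\geq0$ denotes a Lipschitz function on $\R$ which vanishes on $(-\infty,\eps]$ for some $\eps>0$. For small $\delta$,
\[
\int_X\psi(u)D_\delta\dd\m=\int_P\frac{\psi(u-\delta)-\psi(u)}\delta\dd\m.
\]
Since $D_\delta\leq c/u$ by Lemma \ref{L:bounds}, the rates are bounded in $L^1(P\cap\{u\geq\eps\})$ for every $\eps>0$.

\emph{Step 1: Discrete needles.} Disintegrate $\pi=\int w(x)\,\delta_x\otimes\pi_x\dd\m(x)$ with probability measures $\pi_x$. Let $x_0$ be distributed according to $\delta^{-1}\m\mres(X\setminus Y)$, and let $h_0:=1$. Put $h_{i+1}:=w(x_i)h_i$. If $w(x_i)>0$, draw $x_{i+1}$ from $\pi_{x_i}$; otherwise stop and set $J:=i$. As $u$ is bounded on $P$, the chain stops. By induction, the mean of $\delta h_i\delta_{x_i}$ is the restriction of $\m$ to $P\cap\{(i+1)\delta\leq u<(i+2)\delta\}$. Hence
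\[
\mathfrak a:=\delta\sum_{i=0}^Jh_i\,\delta_{x_i}
\]
has mean $\m\mres X$. Likewise, the pairs $(x_i,x_{i+1})$ almost surely avoid any given $\pi$-negligible set. Multiply all weights of a chain by $\m[X]/\mathfrak a[X]$, and the law of the chain by the reciprocal. The law becomes a probability measure, the mean of $\mathfrak a$ is unchanged, and now $\mathfrak a[X]=\m[X]$.

Put $t_i:=u(x_0)+i\delta$. Choose measurably a ray $\gamma$ through the chain with endpoint $x_J$. Let $h$ be the piecewise affine function with $h(t_i-\delta)=h_i$ for $0\leq i\leq J+1$ which is constant before $t_0-\delta$. On $(t_i-\delta,t_i)$ we have
\begin{equation}\label{E:disc}
h'=D_\delta(x_i)h_i,\qquad|h-h_i|\leq\delta\,|D_\delta(x_i)|\,h_i,\qquad\mathsf d(\gamma,x_i)\leq\omega(\delta).
\end{equation}
Where $h'>0$ we have $h\geq h_i$, so $h'\leq ch/t$. Thus $\n:=\gamma_\sharp(h\Leb)$ lies in the compact space $\NN(c/u,(2\m[P])^{-1})$. Along a subsequence, its laws $\q_\delta$ converge to some $\q_P$.

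By \eqref{E:disc}, testing against $f\in C_c(U)$ gives the same result for $\n$ as for $\mathfrak a$, and for $\partial\n$ as for $D_\delta\mathfrak a$, up to an error $o(1)\int_{\{u\geq\eps\}}(1+|D_\delta|)\dd\mathfrak a$. The mean of this error tends to zero. By Lemma \ref{L:cpt},
\[
\int\n\dd\q_P=\m\mres P,\qquad D_\delta\,\m\mres X\to\int\partial\n\dd\q_P.
\]
In particular, $\q_P$ does not charge the zero measure, as all masses are at most $2\m[P]$ and we may discard it and rescale. Write $\partial\n=\gamma_\sharp(h'\Leb)-\s$, where $\s\geq0$ is singular to $\n$. Define $D_P$ and $\nu_P$ by
\[
D_P\,\m\mres P:=\int\gamma_\sharp(h'\Leb)\dd\q_P,\qquad\nu_P:=\int\s\dd\q_P.
\]
A ray in $P$ meets $\{r_P=0\}$ at most in its endpoint, so this set is $\m$-negligible.

\emph{Step 2: A lower bound.} For $\lambda\in\R$ put $e_\delta:=\int_X\psi(u)(\lambda-g)_+\dd\m$. The functional
\[
\n\mapsto\int\psi(u)\dd\big[(\lambda+V)\n-\partial\n\big]_+
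\]
is lower semicontinuous on needles in $P$ by Lemma \ref{L:cpt}. By \eqref{E:disc}, its $\q_\delta$-mean is $e_\delta+o(1)$. Hence
\begin{equation}\label{E:liminf}
\iint_0^b\psi\,\Big[\lambda+V\circ\gamma-\frac{h'}h\Big]_+h\dd t\dd\q_P+\int\psi(u)\dd\nu_P\leq\liminf e_\delta.
\end{equation}

\emph{Step 3: An upper bound.} We use the limit as a competitor. The measure
\[
\iint_\delta^{b-\delta}h(t+\delta)\,\delta_{(\gamma(t),\gamma(t+\delta))}\dd t\dd\q_P
\]
is a plan, the inner integral being zero if $b\leq2\delta$. Its rate is $A_\delta-S_\delta$, where
\begin{align*}
A_\delta\,\m&:=\iint_\delta^b\Big[\frac1\delta\int_t^{t+\delta}h'\Big]\delta_{\gamma(t)}\dd t\dd\q_P,\\
S_\delta\,\m&:=\iint_\delta^b\frac1\delta\,\s[\{t<u\leq t+\delta\}]\,\delta_{\gamma(t)}\dd t\dd\q_P.
\end{align*}
By dominated convergence and the variation bound of Lemma \ref{L:cpt}, $A_\delta\to D_P$ in $L^1(P\cap\{u\geq\eps\})$. Let $W\subset P$ be a Borel set which contains all successors in $P$ of its points. Fubini's theorem gives
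\[
\limsup\int_W\psi(u)S_\delta\dd\m\leq\int_W\psi(u)\dd\nu_P.
\]
Suppose $\{g<\lambda\}\subset W$ up to negligible sets for all small $\delta$. By Corollary \ref{C:sub},
\[
e_\delta=\int_{\{g<\lambda\}}\psi(u)(\lambda+V-D_\delta)\dd\m\leq\int_{\{g<\lambda\}}\psi(u)(\lambda+V-A_\delta+S_\delta)\dd\m.
\]
Consequently,
\begin{equation}\label{E:limsup}
\limsup e_\delta\leq\int_P\psi(u)(\lambda+V-D_P)_+\dd\m+\int_W\psi(u)\dd\nu_P.
\end{equation}

\emph{Step 4: The singular part.} Fix $\eps>0$. Apply \eqref{E:lower} with rational $\tau\in(u+\eps/2,u+\eps)$. It shows that $g$ is bounded from below on $\{r_P\geq\eps\}$, uniformly in small $\delta$. So $W:=\{r_P<\eps\}$ is admissible for all sufficiently negative $\lambda$. Letting $\lambda\to-\infty$ in \eqref{E:liminf} and \eqref{E:limsup} gives $\int\psi(u)\dd\nu_P\leq\int_W\psi(u)\dd\nu_P$. This proves (i). It also shows that, almost surely, $\s$ only charges the endpoint. Hence $h$ is locally absolutely continuous on $(0,b)$.

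\emph{Step 5: The logarithmic derivative.} Now take $W=P$. For every $\lambda$,
\[
\iint_0^b\psi\,\Big[\lambda+V\circ\gamma-\frac{h'}h\Big]_+h\dd t\dd\q_P\leq\int_P\psi(u)(\lambda+V-D_P)_+\dd\m.
\]
Under the measure $\psi h\dd t\dd\q_P$, the function $D_P$ is the conditional expectation of $h'/h$ given the point $\gamma(t)$. Thus the conditional Jensen inequality is an equality for every rational $\lambda$. The conditional law of $h'/h-V\circ\gamma$ therefore never charges both sides of a rational number, so it is a Dirac mass. This gives $h'=(D_P\circ\gamma)h$.

\emph{Step 6: The bounds.} Lemma \ref{L:bounds} gives $D_P\,\m-\nu_P\leq\Lambda\,\m$ on $P\cap U$. As $\nu_P$ is singular, $D_P\leq\Lambda$. This completes the proof of (iii).

For the lower bound, fix $\lambda<0$. The functions $V+g\vee\lambda=D_\delta+(\lambda-g)_+$ are locally uniformly bounded. Let $D^\lambda$ be a local weak$^*$ limit of them along a further subsequence. Then $(\lambda-g)_+\m\to(D^\lambda-D_P)\,\m+\nu_P$. This limit is nonnegative, so $D^\lambda\geq D_P$. By \eqref{E:limsup},
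\[
\int_P\psi(u)(D^\lambda-D_P)\dd\m\leq\int_P\psi(u)(\lambda+V-D_P)_+\dd\m.
\]
So $D^\lambda\to D_P$ locally in $L^1$ as $\lambda\to-\infty$. Since $V\geq0$, \eqref{E:lower} gives $D^\lambda\geq-\vartheta_P(\tau-u)-\max_PV$ a.e.~on $\{u<\tau\leq u+r_P\}$. Let $\lambda\to-\infty$, and then let rational $\tau$ increase to $u+r_P$.
\end{proof}

\subsection{CD densities}
In this part we assume $\TCD^e_\beta(K,N)$. We are in the constant case, so $V=0$. We fix a fan $P$ and a measure $\q_P$ as above.

\begin{lemma}[Brunn--Minkowski along rays]\label{L:bm}
Let $A_0,A_1\subset X$ be compact. Let $\varpi$ be a measure on the pairs $(x,z)\in A_0\times A_1$ with $x\preceq z$ and $u(z)=u(x)+2\delta$. Assume its marginals are at most $a_0\,\m$ and $a_1\,\m$, and put $\xi_i:=a_i^{-1/(N-1)}$. Then
\[
Z:=\{y:(x,y),(y,z)\in\Gamma\text{ for some }x\in A_0,\ z\in A_1\}
\]
satisfies
\[
\m[Z]\geq\cos_{K/N}(\delta)^{-N}\Big[\frac{\xi_0+\xi_1}2\Big]^{N-1}\|\varpi\|,
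\]
where $\|\varpi\|$ is the total mass.
\end{lemma}

\begin{proof}
The map $(\n,t)\mapsto\gamma(t)$ pushes $h(t)\dd t\dd\q_P$ forward to $\m\mres P$. Use its conditional measures to lift both components of $\varpi$, and disintegrate with respect to $t=u(x)$. We obtain measures $\varpi_t$ on pairs of needles $(\n,\tilde\n)$ with $\int\|\varpi_t\|\dd t=\|\varpi\|$. For a.e.~$t$, their marginals are at most $a_0h(t)\,\q_P$ and $a_1\tilde h(t+2\delta)\,\q_P$. Moreover, almost surely, $\gamma(t)\in A_0$ precedes $\tilde\gamma(t+2\delta)\in A_1$.

Fix $\zeta>1$ and a small $\eps>0$. Restrict $\varpi_t$ to the pairs with
\[
\zeta h\geq h(t)\ \text{ on }[t-\xi_0\eps,t],\qquad\zeta\tilde h\geq\tilde h(t+2\delta)\ \text{ on }[t+2\delta,t+2\delta+\xi_1\eps].
\]
The densities are positive and continuous on their open intervals, so the remaining mass $M_\eps(t)$ increases to $\|\varpi_t\|$ as $\eps\to0$. Assume $M_\eps(t)>0$. Draw a pair from the normalized restriction and, independently, a uniform $\chi\in(0,1)$. Let $\mu_0$ and $\mu_1$ be the laws of
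\[
x':=\gamma(t-\xi_0\eps(1-\chi)),\qquad z':=\tilde\gamma(t+2\delta+\xi_1\eps\chi).
\]
Then $\mu_i\leq\zeta a_i(\xi_i\eps M_\eps(t))^{-1}\m$. Since $\xi_i/a_i=\xi_i^N$, this gives $\UN(\mu_i)\geq\xi_i(\eps M_\eps(t)/\zeta)^{1/N}$.

Every causal coupling of $\mu_0$ and $\mu_1$ obeys $l\leq u(z')-u(x')$. Ours attains equality, and it couples the laws of $u(x')$ and $u(z')$ monotonically. As $\Phi$ is concave and increasing, it is $\ell_\beta$-optimal, and every optimal coupling is concentrated on $\preceq$. By \eqref{E:mid}, the midpoint $\mu_{1/2}$ in \eqref{E:tcd} is thus concentrated on
\[
Z_\eps\cap\{-\xi_0\eps/2\leq u-t-\delta\leq\xi_1\eps/2\}.
\]
Here $Z_\eps$ is the set of all $y$ for which there are $x\in A_0$, $z\in A_1$, and $x',z'\in P$ such that $x'\preceq x$, $z\preceq z'$, $x'\preceq y\preceq z'$, and the four numbers
\[
u(x)-u(x'),\quad u(z')-u(z),\quad|u(y)-u(x)-\delta|,\quad|u(z)-u(y)-\delta|
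\]
are at most $(\xi_0+\xi_1)\eps$. By \eqref{E:tcd}, the above intersection has measure at least
\[
(1-o(1))\,\sigma^{(1/2)}_{K/N}(2\delta)^N(\xi_0+\xi_1)^N\eps M_\eps(t)/\zeta,
\]
uniformly in $t$. Its measure integrates in $t$ to $(\xi_0+\xi_1)\,\eps\,\m[Z_\eps]/2$. The compact sets $Z_\eps$ decrease to $Z$. Let $\eps\to0$ and $\zeta\to1$, and note that $2\sigma^{(1/2)}_{K/N}(2\delta)=1/\cos_{K/N}(\delta)$.
\end{proof}

\begin{proposition}[Concavity]\label{P:cd}
The density of $\q_P$-a.e.~needle satisfies \eqref{E:cd}.
\end{proposition}

\begin{proof}
Put $w^*:=1+\delta g^*$. For positive rational $a_0$ and $a_1$, let
\[
G:=\{y\in Y:w^*(y)\leq a_0,\ w(y)\geq1/a_1\}.
\]
Let $y$ be distributed according to $\m\mres G$. Draw a predecessor $x$ from the conditional law of $\pi$ given its second component, and a successor $z$ from $\pi_y$. Call $\varpi$ the law of $(x,z)$. By Lemma \ref{L:bal}, its first marginal is concentrated on $\{w\leq a_0\}$ and is at most $w\,\m$, hence at most $a_0\,\m$. Its second marginal is concentrated on $\{w^*\geq1/a_1\}$ and is at most $a_1\,\m$.

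Choose compact sets $A_0\subset\{w\leq a_0\}\setminus E$ and $A_1\subset\{w^*\geq1/a_1\}\setminus E$ whose product carries almost all the mass $\m[G]$ of $\varpi$. Let $Z$ be as in Lemma \ref{L:bm}. If $y\in Z\setminus E$, Lemma \ref{L:bal} gives $w^*(y)\leq a_0$ and $w(y)\geq1/a_1$. Thus $Z\subset G\cup E$. If $\m[G]>0$, Lemma \ref{L:bm} therefore forces $\xi_0+\xi_1\leq2\cos_{K/N}(\delta)^{N/(N-1)}$. Varying $a_0$ and $a_1$ yields
\[
(w^*)^{-1/(N-1)}+w^{1/(N-1)}\leq2\cos_{K/N}(\delta)^{N/(N-1)}\quad\text{a.e.~on }Y\cap\{w>0\}.
\]

For the chains in the proof of Proposition \ref{P:fan}, we have $w^*(x_i)=h_i/h_{i-1}$ and $w(x_i)=h_{i+1}/h_i$ almost surely. So $H_i:=h_i^{1/(N-1)}$ satisfies
\[
H_{i+1}-2H_i+H_{i-1}\leq-\Big[\frac K{N-1}+O(\delta^2)\Big]\delta^2H_i\qquad(0<i<J).
\]
Every needle in the support of $\q_P$ is a limit of discrete needles with this property. Sum by parts against a nonnegative test function in $C_c^\infty(0,b)$. The last claim of Lemma \ref{L:cpt} lets us pass to the limit, which gives \eqref{E:cd}.
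\end{proof}

\subsection{Exhaustion}

\begin{proof}[Proof of Theorem \ref{T:main}\textnormal{(i)--(iii)} and Theorems \ref{T:comp} and \ref{T:cd}]
By a diagonal argument, Proposition \ref{P:fan} holds for all $P_n$ along one sequence $\delta\to0$. Write $D_n$, $\nu_n$, and $\q_n$ for the resulting objects. Lemma \ref{L:mono} gives $D_n\m-\nu_n\leq D_{n+1}\m-\nu_{n+1}$ on $U_n$. Separating absolutely continuous and singular parts,
\[
D_n\leq D_{n+1}\leq\Lambda,\qquad\nu_n\geq\nu_{n+1}\geq0\qquad\text{on }U_n.
\]
Hence $D_n$ converges in $L^1_{\mathrm{loc}}(U)$ to a function $\Box u$, and $\nu_n$ converges locally in total variation to a Radon measure $\nu$. Since $\nu\leq\nu_n$ on $U_n$, the measure $\nu$ is concentrated on $\TC$. Moreover,
\begin{equation}\label{E:glob}
-\vartheta_{P_n}\circ r_{P_n}-\max_{P_n}V\leq\Box u\leq\Lambda\quad\text{a.e.~on }U_n.
\end{equation}

Choose a positive continuous $\varphi$ with $\int_U\varphi\dd\m=1$. Rescaling the needles and reweighting $\q_n$ as before, we may assume that $\q_n$ is a probability measure on $Q:=\NN(\Lambda,\varphi)$. Let $\q$ be a subsequential limit. By Lemma \ref{L:cpt},
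\[
\int\n\dd\q=\m\mres U,\qquad\int\partial\n\dd\q=\Box u\,\m-\nu.
\]
Integrating $\varphi$ shows that $\q$ does not charge the zero measure. This proves (i), and $\m[\TC]=0$ follows.

Let $f\in C_c(U)$ be nonnegative and let $D$ be continuous. We have $\partial\n\leq D_n\n$ for $\q_n$-a.e.~$\n$. Therefore
\[
\int\Big[\int f\dd\partial\n-\int fD\dd\n\Big]_+\dd\q\leq\lim_{n\to\infty}\int f\,|D_n-D|\dd\m=\int f\,|\Box u-D|\dd\m.
\]
Approximate $\Box u$ by $D$ in $L^1_{\mathrm{loc}}$, and let $f$ range over a suitable countable dense family. We find that $\Box u\,\n-\partial\n$ is a nonnegative measure for $\q$-a.e.~$\n$. Its mean is $\nu$, so it is almost surely concentrated on $\TC$. A ray meets $\TC$ at most in its endpoint. Thus, almost surely, $\mathrm Dh=(\Box u\circ\gamma)h\Leb$ on $(0,b)$ and
\[
\Box u\,\n-\partial\n=h(b)\,\delta_{\gamma(b)}.
\]
This proves (iii) and the identity in (ii).

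For $\q$-a.e.~needle, \eqref{E:glob} holds at $\gamma(t)$ for a.e.~$t$ and all $n$ with $\gamma(t)\in U_n$. On a compact subinterval of $(0,b)$, the function $r_{P_n}\circ\gamma$ is bounded away from zero for large $n$. Hence $\log h$ is locally Lipschitz. If $\gamma$ has an endpoint with $r(\gamma(b))>0$, the same argument applies up to time $b$ and gives $h(b)>0$. Then $h(b)\delta_{\gamma(b)}$ is not concentrated on $\TC$, which happens with probability zero. This completes the proof of (ii).

In the constant case, $V=0$ and $\vartheta_{P_n}=\vartheta$. Letting $n\to\infty$ in \eqref{E:glob} gives the bounds of Theorem \ref{T:comp}. As $\vartheta_K$ is decreasing and $r(\gamma(t))\geq b-t$, in the case $\vartheta=\vartheta_K$ they imply $-\vartheta_K(b-t)\leq(\log h)'(t)\leq\vartheta_K(t)$. This characterizes $\MCP(K,N)$ densities.

Finally, \eqref{E:cd} is preserved under the convergence in Lemma \ref{L:cpt}. Thus Theorem \ref{T:cd} follows from Proposition \ref{P:cd} and the standard properties of $\CD(K,N)$ densities in \cite[App.~A]{CMi}.
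\end{proof}

\begin{remark}[Canonical density]
In the constant case, $\Box u$ does not depend on the choices made. Let $\q^1_P$ and $\q^2_P$ arise from two sequences $\delta\to0$, with densities $D^1$ and $D^2$. Their average is a valid competitor in Step 3 for both sequences. Adding the two instances of \eqref{E:liminf} and \eqref{E:limsup} gives
\[
\int\psi(u)\big[(\lambda-D^1)_++(\lambda-D^2)_+\big]\dd\m\leq\int\psi(u)(2\lambda-D^1-D^2)_+\dd\m
\]
for every $\lambda$, so $D^1=D^2$. By monotonicity, the limit $\Box u$ is also independent of the exhaustion.\fin
\end{remark}

\section{Representation formula for the d'Alembertian}\label{S:formula}

We recall the calculus of \cite{Octet} in the form given in \cite[\S3]{Br}. A function is \emph{causal} if it is nondecreasing along $\leq$. A \emph{test plan} is a probability measure on causal curves whose time marginals are bounded by a fixed multiple of $\m$. Every causal function $v$ has a maximal weak subslope $|\rmd v|$. By \cite[Lem.~3.13]{Octet}, for every test plan, almost every curve $\eta$ satisfies
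\begin{equation}\label{E:path}
v(\eta_t)-v(\eta_s)\geq\int_s^t|\rmd v|(\eta_a)\,|\dot\eta_a|\dd a\qquad\text{for all }s<t.
\end{equation}
Steepness gives $|\rmd u|\geq1$ a.e.~on $U$.

A function $f$ is a \emph{finite perturbation} of $u$ if $u+\tau f$ is causal for some $\tau>0$. It is \emph{symmetric} if $-f$ is a finite perturbation as well. One sets
\[
\rmd^\pm f(\nabla u)\,|\rmd u|^{p-2}:=\lim_{\tau\to0\pm}\frac{|\rmd(u+\tau f)|^p-|\rmd u|^p}{p\tau}.
\]
The right-continuous representative $\RCR f(x)$ is the limit of $f(y)$ as $y\to x$ within $I^+(x)$. It is Borel, since $\RCR(u+\tau f)$ is upper semicontinuous. A $p$-d'Alembertian of $u$ is a nonnegatively linear functional $T$ on bounded, compactly supported finite perturbations, locally bounded in the supremum norm, such that the left-hand side of \eqref{E:ibp} is at most $-T(f)$.

\begin{proof}[Proof of Theorem \ref{T:main}\textnormal{(iv)}]
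Fix rational numbers $0<s<t$ and $\eps>0$. Let $Q'$ be the set of needles with $h\geq\eps$ on $[s,t+\eps]$, and assume $\q[Q']>0$. Draw a needle from the normalized restriction of $\q$ to $Q'$, and a uniform $\chi\in(0,\eps)$. By (i), the curves $a\mapsto\gamma(s+\chi+a(t-s))$ have time marginals at most $(\eps^2\q[Q'])^{-1}\m$. So they form a test plan. Varying the parameters in \eqref{E:path}, we find that for every causal $v$ and $\q$-a.e.~needle,
\[
|\rmd v|\circ\gamma\leq(v\circ\gamma)'\quad\Leb\text{-a.e.}
\]
Taking $v=u$ gives $|\rmd u|=1$ a.e. Take $v=u+\tau f$ along a sequence $\tau\to0+$, and use $(a^p-1)/p\leq a-1$. We obtain
\[
\big[\rmd^+f(\nabla u)\,|\rmd u|^{p-2}\big]\circ\gamma\leq(f\circ\gamma)'\quad\Leb\text{-a.e.}
\]

The function $t\mapsto t+\tau f(\gamma(t))$ is nondecreasing, so the singular part of $\mathrm D(f\circ\gamma)$ is nonnegative. Moreover, $f\circ\gamma$ vanishes near $0$, and near $b$ if there is no endpoint. We have $f\circ\gamma=\RCR f\circ\gamma$ a.e. At an endpoint, $(f\circ\gamma)(b-)\leq\RCR f(\gamma(b))$, because $u+\tau f$ is causal and $u$ is continuous. One-dimensional integration by parts yields
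\[
\int_0^b(f\circ\gamma)'h\dd t\leq-\int_0^b(f\circ\gamma)\,h'\dd t+(f\circ\gamma)(b-)\,h(b)\leq-\int\RCR f\dd\partial\n.
\]
The right-hand side is bounded uniformly in $\n$ by Lemma \ref{L:cpt}, and $(f\circ\gamma)'\geq-\tau^{-1}1_{\spt f}\circ\gamma$. We may therefore integrate with respect to $\q$, which proves \eqref{E:ibp}. The functional $f\mapsto\int\RCR f\dd\BOX u$ is linear and bounded by $|\BOX u|[\spt f]\,\|f\|_\infty$. The last claim follows by applying \eqref{E:ibp} to $-f$.
\end{proof}

\begin{remark}[Compatibility and extensions]\label{R:ext}
On essentially nonbranching spaces, $\m$-a.e.~point of $U$ lies on a unique inextendible ray. By (ii), needles on the same ray have proportional densities. Grouping them gives the disintegration of \cite{CM,BM}, and \eqref{E:formula} becomes the formula of \cite{Br}.

If $\Sigma$ is past timelike complete, our construction applies to the time-reversed structure. The same integration by parts then gives the formula for the signed distance on $I^-(\Sigma)$, with atoms of positive sign at the initial points. Replacing $h(t)$ by $t\,h(t)$ in the last computation and using the chain rule shows that $\m+u\,\BOX u$ is a $p$-d'Alembertian of $u^q/q$, where $q$ is conjugate to $p$.\fin
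\end{remark}

\begin{remark}[The entropic constant]\label{R:const}
Let $K\neq0$. Choose $R>0$ so small that $\vartheta^e_K$ is positive and decreasing on $(0,R)$. Consider $\M=(0,R)$ with $l(x,y)=y-x$ for $x\leq y$ and $\m=j^e_K\Leb$. Let $x_s:=o+s(x-o)$ and $\theta:=|x-o|$. For either sign of $x-o$, the choice of $R$ gives
\[
s\,\frac{j^e_K(x_s)}{j^e_K(x)}\geq s\,\frac{j^e_K(s\theta)}{j^e_K(\theta)}=\sigma^{(s)}_{K/N}(\theta)^N.
\]
Since $\log\sigma^{(s)}_\kappa(1)$ is convex in $\kappa$ \cite[Lem.~2.11]{EKS}, Jensen's inequality yields $\TMCP^e(K,N)$. On $(o,R)$ we have $\Box l_o=\vartheta^e_K$, and
\[
\vartheta^e_K(x)-\vartheta_K(x)=\frac{K^2x^3}{45N(N-1)}+O(x^5).
\]
Thus $\Box l_o(x)>\vartheta_K(x-o)$ if $x$ is small and $o$ is close to $0$. Hence for $K\neq0$ the bound by $\vartheta_K$, which is the one stated in \cite[\S5.5]{Br}, does not follow from $\TMCP^e(K,N)$ alone. By Theorems \ref{T:comp} and \ref{T:cd}, it does follow from $\TMCP(K,N)$ or $\TCD^e_\beta(K,N)$.\fin
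\end{remark}

\section{Applications}\label{S:app}

\subsection{Bochner inequality and diameter}
The following statements were known under nonbranching hypotheses, see \cite[\S6.1]{Br} and \cite{CM}. Without them, the entropic condition was known to give the diameter bound $\pi\sqrt{N/K}$ \cite{CM}.

\begin{corollary}[Bochner and Bonnet--Myers]
Assume $\TCD^e_\beta(K,N)$. Then for $\q$-a.e.~$\alpha$ and a.e.~$s<t$ in $(0,b_\alpha)$,
\[
\Box u(\gamma_\alpha(s))-\Box u(\gamma_\alpha(t))\geq K(t-s)+\frac1{N-1}\int_s^t(\Box u)^2\circ\gamma_\alpha\dd\Leb.
\]
If $K>0$, then $l\leq\pi\sqrt{(N-1)/K}$ on $\M^2$.
\end{corollary}

\begin{proof}
The first claim is the integrated form of \eqref{E:cd}. For the second, take $\Sigma=\{o\}$. By Sturm comparison, \eqref{E:cd} forces $b_\alpha\leq\pi\sqrt{(N-1)/K}$. So the bound holds for $l(o,\cdot)$ a.e.~on $I^+(o)$, and everywhere by continuity and full support.
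\end{proof}

\subsection{Mean curvature bounds}
For $H\in\R$, let $\mathsf P:=\cos_{K/(N-1)}+H\sin_{K/(N-1)}/(N-1)$, and let $\theta_0\in(0,\infty]$ be its first positive zero. Set $\m^+[\Sigma]:=\liminf_{\eps\to0}\m[U\cap\{u<\eps\}]/\eps$. For nonbranching counterparts of the next result, see \cite[Thm.~5.6]{CM} and \cite[\S6.4]{Br}.

\begin{corollary}[Hawking and Heintze--Karcher]
Assume $\TCD^e_\beta(K,N)$. Suppose that $\Sigma$ has mean curvature at most $H$, in the sense that $\lim_{\eps\to0}\operatorname{ess\,sup}_{U\cap\{u<\eps\}}\Box u\leq H$. Then $u\leq\theta_0$ on $U$, and for every $t\in(0,\theta_0]$,
\[
\m[U\cap\{u\leq t\}]\leq\m^+[\Sigma]\int_0^t\mathsf P^{N-1}\dd\Leb.
\]
\end{corollary}

\begin{proof}
Put $y:=h_\alpha^{1/(N-1)}$. By \eqref{E:cd}, $y$ is bounded near $0$, and $y'\mathsf P-y\mathsf P'$ is nonincreasing on $(0,b_\alpha\wedge\theta_0)$. By hypothesis, its limit at $0$ is nonpositive. So $y/\mathsf P$ is nonincreasing. This gives $b_\alpha\leq\theta_0$ and $h_\alpha\leq h_\alpha(0+)\,\mathsf P^{N-1}$. The bound on $u$ follows as above. The volume bound follows by integration, since Fatou's lemma gives $\int h_\alpha(0+)\dd\q\leq\m^+[\Sigma]$.
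\end{proof}

\subsection{Lipschitz spacetimes}

\begin{corollary}[Exact formula in Lipschitz regularity]
Let $\M$ be a globally hyperbolic spacetime of dimension $N\geq2$ with locally Lipschitz metric and volume measure $\m$. Assume its Ricci curvature is nonnegative timelike distributionally, in the sense of \cite{BS}. Then Theorems \ref{T:main} and \ref{T:comp} hold with $K=0$, and every $f\in C_c^\infty(U)$ satisfies
\[
\int_U\rmd f(\nabla u)\dd\m=-\int_Uf\dd\BOX u.
\]
\end{corollary}

\begin{proof}
By \cite{BS}, such a spacetime is a regular, globally hyperbolic Lorentzian length space satisfying $\TMCP(0,N)$ in both time directions. This gives the first claim. Causal functions are differentiable a.e.~\cite[Thm.~1.19]{Mi}; apply this to $u$ and a smooth metric with narrower cones. Rays are $C^{1,1}$ curves of unit speed by \cite{LLS}. At a point of differentiability, steepness gives $\rmd u(v)\geq|v|$ for all future timelike vectors $v$. If the point lies on a ray $\gamma$, equality holds for $v=\dot\gamma$. Hence $\dot\gamma=\nabla u$ there. By Theorem \ref{T:main}(i),
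\[
\int_U\rmd f(\nabla u)\dd\m=\int_Q\int_0^{b_\alpha}(f\circ\gamma_\alpha)'\,h_\alpha\dd t\dd\q(\alpha).
\]
Integrating by parts along each ray gives the claim.
\end{proof}

\end{document}
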